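\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Dual approximation on affine subspaces]{An elementary proof of the inhomogeneous Khintchine--Groshev theorem for affine subspaces}
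\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of the convergence and divergence theorems of Beresnevich, Ganguly, Ghosh and Velani on inhomogeneous dual approximation on affine subspaces, including the Hausdorff measure statement. A packing estimate replaces homogeneous dynamics, and a count of the gaps of a compact subset of the line replaces the theory of ubiquity.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{approximating function} we mean a non-increasing function $\psi:\R_+\to\R_+$. Given such a $\psi$ and a function $\theta:\R^n\to\R$, let $\cW_n^\theta(\psi)$ consist of the points $\by\in\R^n$ at which
\begin{equation}\label{eq:def}
|a_0+\by\cdot\ba+\theta(\by)|<\psi(\|\ba\|^n)
\end{equation}
can be solved in $a_0\in\Z$ for infinitely many $\ba\in\Z^n\setminus\{\bo\}$. We write $\|\cdot\|$ for the supremum norm, $|X|$ for the Lebesgue measure of a set $X$ and $\cH^s$ for $s$-dimensional Hausdorff measure. For $\theta\equiv0$, the Khintchine--Groshev theorem says that $\cW_n^\theta(\psi)$ is null if $\sum\psi(k)$ converges and has full measure otherwise.

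The same dichotomy holds on nondegenerate submanifolds of $\R^n$. Following the work of Kleinbock and Margulis \cite{KM}, the convergence half was proved in \cite{Ber,BKM} and the divergence half in \cite{BBKM}. The inhomogeneous theory is due to Badziahin, Beresnevich and Velani \cite{BaBeVe}. On a proper affine subspace the answer depends on the arithmetic of the coefficients. Kleinbock \cite{K03,K08} characterised the extremal subspaces, and homogeneous Groshev type theorems were obtained for lines through the origin \cite{BBDD}, for hyperplanes \cite{G1,Gdiv} and, in the convergence case, in all dimensions \cite{GMonat}. Beresnevich, Ganguly, Ghosh and Velani \cite{BGGV} then proved both halves in all dimensions and in the inhomogeneous setting.

Their proof combines the quantitative nondivergence theorem of \cite{BKM}, the exterior algebra estimates of \cite{K08}, the theory of $(C,\alpha)$-good functions, the inhomogeneous transference principle of \cite{BeVe} and the divergence theorem for `nice' manifolds of \cite{BaBeVe}, which in turn rests on ubiquity \cite{BDV}. The purpose of this paper is to prove their two main theorems without any of these results. Beyond calculus and basic measure theory, we use only Baire's category theorem and Minkowski's theorem on successive minima, both in the divergence case alone.

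\subsection{Affine subspaces and their exponents}

Let $1\le d<n$.\footnote{If $d=n$ there is no matrix $A$, and the proofs apply with the conditions on exponents omitted.} After a permutation of coordinates, a non-empty open subset of a $d$-dimensional affine subspace of $\R^n$ can be written as
\begin{equation}\label{eq:H}
\sH=\{(\bx,\tilde\bx A):\bx\in U\},\qquad \tilde\bx:=(1,\bx),
\end{equation}
with $U\subseteq\R^d$ open and $A$ a real $(d+1)\times(n-d)$ matrix. We denote the induced Lebesgue measure by $|\cdot|_{\sH}$ and put $\hat\theta(\bx):=\theta(\bx,\tilde\bx A)$ for $\bx\in U$.

For a column $\bm\xi\in\R^{d+1}$, let $\omega(A;\bm\xi)$ be the supremum of those $u>0$ such that
\[
\|A\ba'+\ba''+\bm\xi\|<\|\ba'\|^{-u}
\]
can be solved in $\ba''\in\Z^{d+1}$ for infinitely many $\ba'\in\Z^{n-d}\setminus\{\bo\}$. Put $\omega(A):=\omega(A;\bo)$. In \cite{BGGV} it is assumed that Kleinbock's higher exponents $\omega_1(A),\dots,\omega_{n-d}(A)$ are all less than $n$. The first of these equals $\omega(A)$ by \cite[Lemma 5.3]{K08}, and the others will not be needed.

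\subsection{The main theorems}

The following two statements contain Theorems 1.4 and 1.5 of \cite{BGGV} respectively.

\begin{theorem}\label{thm:conv}
Let $\sH$ be given by \eqref{eq:H} with $\omega(A)<n$. Assume that either
\begin{enumerate}
\item[(i)] $\hat\theta(\bx)=\tilde\bx\bm\theta$ for a column $\bm\theta\in\R^{d+1}$ with $\omega(A;\bm\theta)<n$, or
\item[(ii)] $\hat\theta\in C^2(U)$ and the Hessian matrix of $\hat\theta$ is non-zero almost everywhere.
\end{enumerate}
If $\psi$ is an approximating function with $\sum_{k=1}^\infty\psi(k)<\infty$, then
\[
|\cW_n^\theta(\psi)\cap\sH|_{\sH}=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:div}
Let $\sH$ be given by \eqref{eq:H} with $\omega(A)<n$, let $\hat\theta$ be locally Lipschitz and let $s>d-1$. If $\psi$ is an approximating function with
\begin{equation}\label{eq:divsum}
\sum_{k=1}^\infty k^{\frac{d-s}{n}}\psi(k)^{s+1-d}=\infty ,
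\end{equation}
then
\[
\cH^s(\cW_n^\theta(\psi)\cap\sH)=\cH^s(\sH).
\]
\end{theorem}

\noindent{\em Remarks}\/:
\begin{enumerate}
\item In the convergence theorem of \cite{BGGV}, $\hat\theta$ is analytic and is required to satisfy (i) if it is linear. A non-linear analytic function on a connected open set satisfies (ii), since one of its second derivatives is a non-zero analytic function and so vanishes only on a null set. (For disconnected $U$, the distinction between linear and non-linear has to be made on each component.) The divergence theorem of \cite{BGGV} assumes $\hat\theta\in C^2$.

\smallskip
\item Huang \cite{Huang} showed that the higher exponents are redundant in Kleinbock's extremality criterion, and he reports an earlier unpublished proof by Simmons. He asked in \cite[\S2.1]{Huang} whether $\omega(A)<n$ alone gives the Groshev type theorem. The theorems above show that it does. We do not claim that this condition is strictly weaker than the one in \cite{BGGV}.

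\smallskip
\item The Diophantine hypotheses enter only through the packing argument of \S\ref{sec:count}. Counting has been used in place of dynamics for \emph{simultaneous} approximation on affine subspaces: by Moshchevitin \cite{Mosh}, who also takes differences of integer points, and by Huang \cite{Huang}, who uses the large sieve.

\smallskip
\item Several other ideas are borrowed, although we prove what we use. Subtracting two inhomogeneous solutions and comparing sublevel sets at two heights, as in \S\ref{sec:curved}, are the two ideas behind the transference principle of \cite{BeVe}. The construction of zeros in \S\ref{sec:zeros} is the standard one; see \cite{BBKM,BaBeVe}. Lemma~\ref{lem:gaps} does the work usually done by ubiquity \cite{BDV} or mass transference \cite{MTP}. We have not seen its proof elsewhere, but sums of powers of gap lengths go back to Besicovitch and Taylor \cite{BT}. The passage from lines to $\R^d$ is the usual slicing argument, as in \cite{slicing}.
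\end{enumerate}

\section{Linear forms on the subspace}\label{sec:forms}

For $\bp=(a_0,\ba)=(a_0,\dots,a_n)\in\Z^{n+1}$ write $\ba''=(a_0,\dots,a_d)^t$ and $\ba'=(a_{d+1},\dots,a_n)^t$, and set
\[
\bv(\bp)=(v_0(\bp),\dots,v_d(\bp))^t:=A\ba'+\ba'' .
\]
Define
\[
L_\bp(\bx):=a_0+(\bx,\tilde\bx A)\cdot\ba=\tilde\bx\,\bv(\bp),\qquad F_\bp:=L_\bp+\hat\theta .
\]
Let $E$ be the set of $\bx\in U$ at which $|F_\bp(\bx)|<\psi(\|\ba\|^n)$ can be solved for infinitely many $\ba\ne\bo$. This Borel set is the preimage of $\cW_n^\theta(\psi)\cap\sH$ under the bi-Lipschitz map in \eqref{eq:H}, so it is enough to study $E$.

Cubes are closed unless stated otherwise, and $\lambda B$ is the cube or interval $B$ dilated by $\lambda$ about its centre. Constants implied by $\ll$ may depend on fixed data such as $A$, $\theta$, $\psi$, $\bm\xi$, the cube and the exponents, but never on $\bp$, $Q$, $\delta$ or $t$.

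\begin{lemma}\label{lem:slab}
Let $B\subset\R^d$ be a cube, in any orientation, and put $b:=1+\max_{\bx\in B}\sum_i|x_i|$. Let $\bv\in\R^{d+1}\setminus\{\bo\}$, and let $g$ be a $C^1$ function such that $|g|$ and all $|\partial_i g|$ are at most $\|\bv\|/(4b)$ on $B$. Then for all $\delta>0$,
\[
|\{\bx\in B:|\tilde\bx\bv+g(\bx)|<\delta\}|\ll\frac{\delta}{\|\bv\|},
\]
with an implied constant depending only on $B$.
\end{lemma}

\begin{proof}
By scaling we may take $\|\bv\|=1$. Put $f(\bx)=\tilde\bx\bv+g(\bx)$. If $|v_i|\ge1/(2b)$ for some $i\ge1$, then $|\partial_if|\ge1/(4b)$ on $B$. The set then meets each line in the $i$th direction in length at most $8b\delta$, and Fubini's theorem applies. Otherwise $|v_0|=1$ and $|f|\ge1-\frac12-\frac14$ on $B$. The set is then empty unless $\delta>\frac14$, in which case the bound is trivial.
\end{proof}

\section{A counting estimate}\label{sec:count}

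In view of Lemma~\ref{lem:slab}, we need to bound sums of $1/\|\bv(\bp)\|$.

\begin{proposition}\label{prop:count}
Let $\bm\xi\in\R^{d+1}$ and suppose that
\begin{equation}\label{eq:w}
\max\{n-d,\ \omega(A),\ \omega(A;\bm\xi)\}<w<n .
\end{equation}
Then $\bv$ is injective on $\Z^{n+1}$, and uniformly in $Q,R\ge1$,
\begin{equation}\label{eq:count}
\sum_{\substack{\|\bp\|\le Q\\ 0<\|\bv(\bp)+\bm\xi\|\le R}}\frac1{\|\bv(\bp)+\bm\xi\|}\ \ll\ Q^w+Q^{n-d}R^d .
\end{equation}
In particular,
\begin{equation}\label{eq:total}
\sum_{\substack{\|\bp\|\le Q\\ \bv(\bp)+\bm\xi\ne\bo}}\frac1{\|\bv(\bp)+\bm\xi\|}\ \ll\ Q^n .
\end{equation}
\end{proposition}

\begin{proof}
Fix $u<w$ greater than the maximum in \eqref{eq:w}. For all but finitely many $\ba'$ we have $\|\bv(\bp)+\bm\xi\|\ge\|\ba'\|^{-u}$ for every $\ba''$. For each remaining $\ba'$, the vectors $\bv(\bp)+\bm\xi$ form a translate of $\Z^{d+1}$. Hence $\bv(\bp)+\bm\xi$ vanishes for only finitely many $\bp$, and for all other $\bp$
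\begin{equation}\label{eq:lower}
\|\bv(\bp)+\bm\xi\|\gg\max\{1,\|\ba'\|\}^{-u}.
\end{equation}
The same is true with $\bo$ in place of $\bm\xi$. In particular the kernel of $\bv$ is a finite subgroup of $\Z^{n+1}$, so $\bv$ is injective.

Let $N(r)$ be the number of $\bp$ with $\|\bp\|\le Q$ and $\|\bv(\bp)+\bm\xi\|\le r$. For $r>\frac14$, choosing first $\ba'$ and then $\ba''$ gives $N(r)\ll Q^{n-d}r^{d+1}$.

Now let $r\le\frac14$. If $\bp_1\neq\bp_2$ are counted by $N(r)$, then $0<\|\bv(\bp_1-\bp_2)\|\le2r<1$. This forces $\ba_1'\ne\ba_2'$, and \eqref{eq:lower} with $\bo$ in place of $\bm\xi$ gives $\|\ba_1'-\ba_2'\|\gg r^{-1/u}$. All the vectors $\ba'$ lie in $[-Q,Q]^{n-d}$, so
\[
N(r)\ll(1+Qr^{1/u})^{n-d}\le(1+Qr^{1/u})^{u}\ll1+rQ^u .
\]

By \eqref{eq:lower}, the sum in \eqref{eq:count} is at most $\sum 2N(r)/r$, where $r$ runs over the numbers $2^j$, $j\in\Z$, with $Q^{-u}\ll r<2R$. There are $\ll\log 2Q$ terms with $r\le\frac14$, and each is $\ll Q^u$. The other terms add up to $\ll Q^{n-d}R^d$. This proves \eqref{eq:count}. Taking $R$ to be a large constant multiple of $Q$ gives \eqref{eq:total}.
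\end{proof}

\section{The convergence theory: proof of Theorem \ref{thm:conv}}

Fix $w$ satisfying \eqref{eq:w}, with $\bm\xi=\bm\theta$ in case (i) and $\bm\xi=\bo$ in case (ii). For a cube $B\subset U$ put
\[
S_\bp(B,\delta):=\{\bx\in B:|F_\bp(\bx)|<\delta\}.
\]
We shall show that almost every point of $U$ is the centre of a cube $B\subset U$ such that
\begin{equation}\label{eq:key}
\sum_{\|\bp\|\le Q,\ F_\bp\not\equiv0}|S_\bp(B,\delta)|\ \ll\ \delta Q^n+(\delta Q^w)^{1/2}
\qquad(Q\ge1,\ \ \delta\le Q^{-w}).
\end{equation}
As $\bv$ is injective, the condition $F_\bp\not\equiv0$ excludes at most one $\bp$.

This implies the theorem. Indeed, suppose that $\bx\in B$, that $|F_\bp(\bx)|<\psi(\|\ba\|^n)$ and that $2^t\le\|\ba\|<2^{t+1}$. Then $\bx\in S_\bp(B,\delta_t)$ and $\|\bp\|\le Q_t$, where $\delta_t:=\psi(2^{nt})$ and $Q_t$ is a constant multiple of $2^t$. By Cauchy condensation, $\sum_t\delta_tQ_t^n<\infty$. In particular $\delta_tQ_t^w\ll2^{-(n-w)t}$. So \eqref{eq:key} applies to $(Q_t,\delta_t)$ for large $t$, and its right side is summable over $t$. The Borel--Cantelli lemma gives $|E\cap B|=0$. Countably many of the cubes cover almost all of $U$, and so $|E|=0$.

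\subsection{Proof of (\ref{eq:key}) in case (i)}

Here $F_\bp(\bx)=\tilde\bx(\bv(\bp)+\bm\theta)$. For any cube $B\subset U$, Lemma~\ref{lem:slab} with $g=0$ and \eqref{eq:total} show that the sum in \eqref{eq:key} is $\ll\delta Q^n$. \qed

\subsection{Proof of (\ref{eq:key}) in case (ii)}\label{sec:curved}

We need one fact from calculus.

\begin{lemma}\label{lem:convex}
Let $I$ be a compact interval and let $f\in C^2(3I)$ satisfy $0<c_1\le|f''|\le c_2$. Then for $0<\delta\le\Delta\le1$,
\[
|\{x\in I:|f(x)|<\delta\}|\ll(\delta/\Delta)^{1/2}\,|\{x\in3I:|f(x)|<\Delta\}|,
\]
with an implied constant depending only on $c_1$, $c_2$ and $|I|$.
\end{lemma}

\begin{proof}
Put $\lambda=\ep(\Delta/\delta)^{1/2}$, where $\ep>0$ is small in terms of $c_1,c_2,|I|$. We may assume that $\lambda\ge1$ and that the set on the left is non-empty, since otherwise the claim is trivial. This set is a union of at most two intervals. Let $J$ be the closure of the longer one and $\ell$ its length.

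The second difference of $f$ at the endpoints and midpoint of $J$ gives $c_1\ell^2/4\le4\delta$. Hence $\lambda\ell\le4\ep c_1^{-1/2}\le|I|$. By the mean value theorem, $|f'(x_0)|\le2\delta/\ell$ for some $x_0\in J$. If $|x-x_0|\le\lambda\ell$, then $x\in3I$ and
\[
|f(x)|\le\delta+2\lambda\delta+\tfrac12c_2\lambda^2\ell^2\le(3+8c_2/c_1)\,\ep^2\Delta<\Delta .
\]
Thus the set on the right has measure at least $2\lambda\ell$, while the set on the left has measure at most $2\ell$.
\end{proof}

At almost every point of $U$ there is a unit vector $\be$ for which the directional derivative $\partial_\be^2\hat\theta$ is non-zero. Take a cube $B$ centred at such a point, with an edge parallel to $\be$, and so small that $3B\subset U$ and $\partial_\be^2\hat\theta$ has no zero in $3B$. Fix $R\ge1$ so large that Lemma~\ref{lem:slab} applies on $B$ with $g=\hat\theta$ whenever $\|\bv\|>R$. By \eqref{eq:total}, the $\bp$ with $\|\bv(\bp)\|>R$ contribute $\ll\delta Q^n$ to \eqref{eq:key}.

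It remains to sum over $P:=\{\bp:\|\bp\|\le Q,\ \|\bv(\bp)\|\le R\}$. Put $\Delta=Q^{-w}$. Since $\partial^2_\be F_\bp=\partial_\be^2\hat\theta$ for every $\bp$, Lemma~\ref{lem:convex} on lines parallel to $\be$ and Fubini's theorem give
\begin{equation}\label{eq:contract}
|S_\bp(B,\delta)|\ll(\delta Q^w)^{1/2}\,|S_\bp(3B,\Delta)| .
\end{equation}
Suppose that $\bx$ lies in $S_\bp(3B,\Delta)$ for $k\ge1$ vectors $\bp\in P$. Subtracting one of them from the others removes $\hat\theta$ and produces $k-1$ distinct $\bq\in\Z^{n+1}$ with
\[
0<\|\bq\|\le2Q,\qquad\|\bv(\bq)\|\le2R,\qquad|L_\bq(\bx)|<2\Delta .
\]
So $k$ is at most one more than the number of such $\bq$. Integrate this inequality over $\bx\in 3B$, and apply Lemma~\ref{lem:slab} with $g=0$ followed by \eqref{eq:count}:
\[
\sum_{\bp\in P}|S_\bp(3B,\Delta)|\ \ll\ 1+\sum_{\substack{0<\|\bq\|\le2Q\\ \|\bv(\bq)\|\le2R}}\frac{\Delta}{\|\bv(\bq)\|}\ \ll\ 1+\Delta Q^w=2 .
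\]
By \eqref{eq:contract}, the set $P$ therefore contributes $\ll(\delta Q^w)^{1/2}$. This proves \eqref{eq:key} and Theorem~\ref{thm:conv}. \qed

\section{The distribution of zeros}\label{sec:zeros}

From now on we assume the hypotheses of Theorem~\ref{thm:div}. Fix an axis-parallel cube $B$ with $2B\subset U$, so that $\hat\theta$ is Lipschitz on $2B$. Let $\be_1=(1,0,\dots,0)\in\R^d$. For integers $t\ge1$ put $\rho_t:=2^{-(n+1)t}$ and
\begin{align*}
Z_t&:=\{\bz\in2B:F_\bp(\bz)=0\text{ for some }\bp\text{ with }t\le\|\ba\|\le2^t\},\\
D_t(\bx)&:=\inf\{|h|:\bx+h\be_1\in Z_t\},
\end{align*}
where $\inf\emptyset=\infty$. Only finitely many $\bp$ contribute to $Z_t$, so $Z_t$ is compact and $D_t$ is measurable.

\begin{proposition}\label{prop:zeros}
For every $\ep>0$ there is $C\in\N$ such that, for all large $t$,
\[
|\{\bx\in B:D_t(\bx)>C\rho_t\}|\le\ep .
\]
\end{proposition}

\begin{proof}
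For $Q\ge1$ and $\bx\in B$ consider the lattice
\[
\Lambda_\bx:=\Big\{\Big(Q^nL_\bp(\bx),\ \frac{v_1(\bp)}Q,\ \frac{a_2}Q,\dots,\frac{a_n}Q\Big):\bp\in\Z^{n+1}\Big\}.
\]
Since $v_1(\bp)-a_1$ is a linear form in $a_{d+1},\dots,a_n$, the defining map is triangular and $\Lambda_\bx$ has covolume $1$. Let $0<\kappa<1$. A non-zero vector of $\Lambda_\bx$ of norm less than $\kappa$ comes from some $\bp$ with $0<\|\bp\|\ll Q$ and $|L_\bp(\bx)|<\kappa Q^{-n}$. By Lemma~\ref{lem:slab} and \eqref{eq:total} with $\bm\xi=\bo$, the set of $\bx\in B$ admitting such a vector has measure $\ll\kappa$. Fix $\kappa$, independent of $Q$, so that this measure is at most $\ep$, and let $\bx$ be any other point of $B$.

Minkowski's second theorem \cite[Chapter VIII]{Cassels} states that the successive minima, in the supremum norm, of a lattice of covolume $1$ have product at most $1$. Hence $\Lambda_\bx$ contains $n+1$ independent vectors of norm at most $\kappa^{-n}$. Rounding coordinates with respect to these vectors shows that every point of $\R^{n+1}$ is within $H:=(n+1)\kappa^{-n}$ of $\Lambda_\bx$. Applying this to $(-Q^n\hat\theta(\bx),H+2,0,\dots,0)$, we obtain $\bp$ with
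\[
|F_\bp(\bx)|\le HQ^{-n},\qquad v_1(\bp)\ge2Q,\qquad\|\ba\|\le H'Q,
\]
where $H'$ depends only on $H$ and $A$. The middle inequality also gives $\|\ba\|\gg Q$.

Take $Q=2^t/H'$ and $h=HQ^{-n-1}$. Once $t$ is large, independently of $\bx$, we have $t\le\|\ba\|\le2^t$, the points $\bx\pm h\be_1$ lie in $2B$, and $Q$ exceeds the Lipschitz constant of $\hat\theta$. As $\partial_1L_\bp=v_1(\bp)\ge 2Q$, it follows that
\[
F_\bp(\bx-h\be_1)\le F_\bp(\bx)-Qh\le0\le F_\bp(\bx)+Qh\le F_\bp(\bx+h\be_1).
\]
By the intermediate value theorem, $D_t(\bx)\le h=H(H')^{n+1}\rho_t$.
\end{proof}

\section{A lemma on gaps}

The next lemma treats Lebesgue and Hausdorff measures together. The idea is that a compact set of positive measure which avoids many well distributed intervals must have many long gaps.

\begin{lemma}\label{lem:gaps}
Let $I$ be a compact interval and $0<\sigma\le1$. For $t\in\N$ let $X_t\subset\R$, and let $\rho_t,r_t>0$ with $r_{t+1}\le r_t/2$. Suppose that for almost every $x\in I$ there is $C\in\N$ with
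\begin{equation}\label{eq:gaphyp}
\sum_{t\,:\,\dist(x,X_t)\le C\rho_t}\frac{r_t^\sigma}{\rho_t}=\infty .
\end{equation}
Let $J_1,J_2,\dots$ be open intervals with $\sum_i|J_i|^\sigma<\infty$ which cover
\[
\{x\in I:\dist(x,X_t)<r_t\text{ for infinitely many }t\}.
\]
Then the $J_i$ cover almost all of $I$.
\end{lemma}

\begin{proof}
Suppose that the compact set $K_0=I\setminus\bigcup_i J_i$ has positive measure. Let $K_1\subseteq K_0$ be the support of Lebesgue measure restricted to $K_0$, so that $|K_0\setminus K_1|=0$. The closed sets
\[
\{x:\dist(x,X_t)\ge r_t\text{ for all }t\ge T\},\qquad T\in\N,
\]
cover $K_1$. By Baire's theorem one of them, with index $T$ say, contains $K:=K_1\cap I'$ for some closed interval $I'$ whose interior meets $K_1$. By the definition of the support, $|K|>0$.

Call the components of $\R\setminus K$ \emph{gaps}. A bounded gap $G$ lies in $I\cap I'$ and misses $K_1$, so the $J_i$ cover almost all of it. Each $J_i$ misses $K$ and so lies in a single gap. Since $\sigma\le1$, we get $|G|^\sigma\le\sum_{J_i\subseteq G}|J_i|^\sigma$, and therefore
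\[
\sum_{G\text{ bounded}}|G|^\sigma<\infty .
\]
Let $N_t$ be the number of gaps of length at least $r_t$, including the two unbounded ones. Because $r_t$ decays geometrically,
\begin{equation}\label{eq:gapsum}
\sum_tN_tr_t^\sigma=2\sum_tr_t^\sigma+\sum_{G\text{ bounded}}\ \sum_{t:\,r_t\le|G|}r_t^\sigma\ \ll\ 1+\sum_{G\text{ bounded}}|G|^\sigma<\infty .
\end{equation}

For $t\ge T$, every point of $X_t$ is at distance at least $r_t$ from $K$ and so lies in one of these $N_t$ gaps. Consequently
\[
|\{x\in K:\dist(x,X_t)\le C\rho_t\}|\le2C\rho_tN_t .
\]
Thus the integral over $K$ of the series in \eqref{eq:gaphyp}, restricted to $t\ge T$, is at most $2C\sum_tN_tr_t^\sigma$, which is finite by \eqref{eq:gapsum}. At almost every point of $K$ the series therefore converges for all $C\in\N$. As $|K|>0$, this contradicts the hypothesis.
\end{proof}

\section{The divergence theory: proof of Theorem \ref{thm:div}}

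If $s>d$, both sides of the asserted equality vanish. So let $\sigma:=s+1-d\in(0,1]$, and keep the notation of \S\ref{sec:zeros}. Choose $M$ so that, for all $t$, every $F_\bp$ with $\|\ba\|\le2^t$ is $M2^t$-Lipschitz on $2B$. Put
\[
r_t:=\frac{\psi(2^{nt})}{M2^t},\qquad
\mu_t:=\frac{r_t^\sigma}{\rho_t}=M^{-\sigma}\,2^{(n+d-s)t}\,\psi(2^{nt})^\sigma .
\]
Then $0<r_{t+1}\le r_t/2$. The terms of \eqref{eq:divsum} with $2^{nt}\le k<2^{n(t+1)}$ add up to $\ll\mu_t$, so $\sum_t\mu_t=\infty$.

If $\bx\in B$ and $D_t(\bx)<r_t$, then $|F_\bp(\bx)|<\psi(2^{nt})\le\psi(\|\ba\|^n)$ for some $\bp$ with $t\le\|\ba\|\le 2^t$. Hence
\begin{equation}\label{eq:inE}
\{\bx\in B:D_t(\bx)<r_t\text{ for infinitely many }t\}\subseteq E .
\end{equation}

We claim that for almost every $\bx\in B$ there is $C\in\N$ such that
\begin{equation}\label{eq:pointwise}
\sum_{t\,:\,D_t(\bx)\le C\rho_t}\mu_t=\infty .
\end{equation}
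If not, the series converges for every $C$ on a set of measure $3\ep>0$. Take the $C$ that Proposition~\ref{prop:zeros} provides for this $\ep$. The series is then bounded on some set $Y\subseteq B$ with $|Y|\ge2\ep$. But for each large $t$ we have $D_t\le C\rho_t$ on a subset of $Y$ of measure at least $\ep$, so the integral of the series over $Y$ is infinite. This contradiction proves the claim.

Now cover $E\cap B$ by countably many open axis-parallel cubes $V_i$ with sides $\ell_i$, and suppose that $\sum_i\ell_i^s<\infty$. Since
\[
\int_{\R^{d-1}}\ \sum_{i\,:\,V_i\cap(\R\times\{\by\})\ne\emptyset}\ell_i^\sigma\ d\by=\sum_i\ell_i^s ,
\]
the integrand is finite for almost every $\by$. (When $d=1$ there is a single line and no integration.) Together with \eqref{eq:inE}, \eqref{eq:pointwise} and Fubini's theorem, this shows that Lemma~\ref{lem:gaps} applies on almost every line $\R\times\{\by\}$ that meets $B$, with $I$, $X_t$ and $J_i$ the sections of $B$, $Z_t$ and $V_i$. Hence the $V_i$ cover almost all of $B$, and so
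\begin{equation}\label{eq:cover}
\sum_i\ell_i^d\ge|B| .
\end{equation}

If $s=d$, then \eqref{eq:cover} says that $|E\cap B|=|B|$. Countably many such cubes $B$ cover $U$, so $U\setminus E$ is null. Thus $\cH^d(\sH\setminus\cW_n^\theta(\psi))=0$, as required.

If $s<d$, then \eqref{eq:cover} shows that every cover of $E\cap B$ by open axis-parallel cubes with sides $\ell_i\le\eta$ satisfies $\sum_i\ell_i^s\ge\eta^{s-d}|B|$. Such covers compute $\cH^s$ up to a constant factor, so letting $\eta\to0$ gives $\cH^s(E\cap B)=\infty$. Therefore $\cH^s(\cW_n^\theta(\psi)\cap\sH)=\infty=\cH^s(\sH)$, and Theorem~\ref{thm:div} is proved. \qed

\end{document}
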